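\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\nrm}[1]{\Vert #1\Vert}

\begin{document}

\title{A mean value proof of the $t^{4/3}$ bound for axisymmetric Euler flows without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and Jeong proved that the vorticity maximum of an axisymmetric Euler flow without swirl grows at most like $t^{4/3}$, as Childress had predicted. We give a short proof which makes no use of the axisymmetric Biot--Savart kernel. Comparing the velocity with its average over one ball gives $r|u|^4\le 4\nrm{u}_{L^2}^2\nrm{\omega}_{L^\infty}^2$, and one integration along particle paths then gives the theorem, with an explicit constant and without compact support.
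\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the growth of vorticity in the incompressible Euler equations on $\R^3$,
\begin{equation}\label{eq:euler}
\partial_t\omega+u\cdot\nabla\omega=\omega\cdot\nabla u,\qquad u=\nabla\times(-\Delta)^{-1}\omega,\qquad \omega|_{t=0}=\omega_0 .
\end{equation}
A flow is \emph{axisymmetric without swirl} if $u=u^r(r,z)e^r+u^z(r,z)e^z$ in cylindrical coordinates. Then $\omega=\omega^\theta(r,z)e^\theta$, and \eqref{eq:euler} becomes
\begin{equation}\label{eq:transport}
(\partial_t+u\cdot\nabla)\frac{\omega^\theta}{r}=0 .
\end{equation}
The vorticity of a particle is therefore proportional to its distance from the axis, and the question is how fast that distance can increase.

\subsection{Main result}
We prove the theorem of Lim and Jeong \cite[Theorem 1.1]{LJ} in the following form.

\begin{theorem}\label{thm:main}
Let $\omega_0=\omega_0^\theta(r,z)e^\theta$, with $\omega_0^\theta$ and $\omega_0^\theta/r$ in $(L^1\cap L^\infty)(\R^3)$. This holds in particular if $\omega_0^\theta$ is compactly supported and $\omega_0^\theta/r$ is bounded. Then the unique global solution of \eqref{eq:euler} satisfies
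\begin{equation}\label{eq:main}
\nrm{\omega(t)}_{L^\infty}^{3/4}\le \nrm{\omega_0}_{L^\infty}^{3/4}+2\,\nrm{\omega_0^\theta/r}_{L^\infty}^{5/4}\,\nrm{u_0}_{L^2}^{1/2}\,|t|\qquad\text{for all }t\in\R .
\end{equation}
Consequently $\nrm{\omega(t)}_{L^\infty}\le A(1+|t|)^{4/3}$, where $A$ depends only on the three norms on the right of \eqref{eq:main}.
\end{theorem}

\begin{remark}
Neither the size of the support nor any $L^1$ norm enters the constant. The $L^1$ hypotheses serve only to provide a global solution of finite energy. The theorem also covers the data of \cite[Theorem 1.2]{LJ}, for which the rate obtained there is $t^{3/2}$.
\end{remark}

\subsection{Earlier work}
Global regularity for these flows is due to Ukhovskii and Yudovich \cite{UY}. Danchin \cite{Da} extended it to a class of bounded vorticities containing the data above. Childress \cite{Ch} predicted the rate $t^{4/3}$ by imposing conservation of energy on a pair of colliding vortex rings, and the computations in \cite{CGV} support his prediction. Lower bounds were proved in \cite{CJ,GMT,EY,CFQ}. The recent preprint \cite{Coll} constructs a pair of rings attaining the rate $t^{4/3}$.

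The first proof of the upper bound, in \cite{LJ}, estimates $u^r$ at the outer radius of the support of $\omega$. It writes the axisymmetric Biot--Savart kernel through an elliptic integral and uses bounds of Feng and \v Sver\'ak \cite{FS} on the derivatives of that integral. The half-plane is cut into three regions, and in one of them an integration by parts produces six terms, which are controlled by the energy.

Compact support was later removed in two ways. Egamberganov and Yao \cite{EY} assume $r\omega_0\in L^1$ and show that $\nrm{r\omega(t)}_{L^1}$ grows at most quadratically. They then apply the inequality \cite[Proposition A.1]{LJ}, whose proof is another decomposition of the kernel. This approach is developed further in \cite{Eg}. Shao, Wei and Zhang \cite{SWZ} assume $u_0\in L^2\cap C^{1,\alpha}$ and $\omega_0,\omega_0/r\in L^\infty$, and their argument includes a bound for $u^r/r$ near the axis. (Our description of \cite{SWZ} rests on the accounts in \cite{EY,Eg,EL}, not on its text.) The rate for noncompact data is thus already known, and what we offer is the proof.

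\subsection{A weighted velocity bound: the proof strategy}
Everything follows from the inequality
\begin{equation}\label{eq:intro}
r^{1/4}|u|\le\sqrt2\,\nrm{u}_{L^2}^{1/2}\nrm{\omega}_{L^\infty}^{1/2}.
\end{equation}
The reason for it is as follows. Although $u$ need not be Lipschitz, its mean over a sphere is a Lipschitz function of the radius, with constant $\nrm{\omega}_{L^\infty}$. A speed $U$ at one point therefore persists, on average, over a ball of radius $\rho\sim U/\nrm{\omega}_{L^\infty}$. By symmetry it persists over the whole ring swept out by this ball, which costs an energy of order at least $U^2r\rho^2$.

The exponents in \eqref{eq:intro} come from Childress's scaling argument. They also appear in the heuristic discussion in \cite[\S1.4]{LJ}, which combines the planar inequality $\nrm{u}_{L^\infty}^2\lesssim\nrm{u}_{L^2}\nrm{\omega}_{L^\infty}$ with the weight $r$ in the energy. Our two tools are classical. The computation with spherical means is the textbook proof of the mean value property \cite[\S2.2]{Ev}. Gaining a power of $r$ from rotational symmetry is the idea behind the lemmas of Strauss \cite{St} and Lions \cite{Li}.

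The simplification comes from two choices. First, we use these tools in $\R^3$ rather than in the $(r,z)$ half-plane, so that there is no kernel to estimate and no region near the axis to treat separately. Second, we keep $\nrm{\omega}_{L^\infty}$, rather than $\nrm{\omega/r}_{L^\infty}$, in \eqref{eq:intro}. The estimate then closes on the vorticity maximum itself, with no support radius or moment to follow.

\subsection{Organization of the paper}
Section \ref{sec:prelim} records the standard properties of the solution. The proof occupies \S\ref{sec:key} and \S\ref{sec:rate}. Higher dimensions are discussed in \S\ref{sec:high}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
For $x\in\R^3$ we put $r(x)=(x_1^2+x_2^2)^{1/2}$. The ball in $\R^3$ with center $x$ and radius $\rho$ is $B_\rho(x)$, and $n$ is the outer unit normal to its boundary. Norms are taken over the whole space, and $|\cdot|$ is the Euclidean length, so that $|\omega|=|\omega^\theta|$.

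\subsection{The solution and its conservation laws}
We use the same well-posedness theory as \cite{LJ}. By Danchin's theorem \cite{Da}, if $\omega_0^\theta\in L^{3,1}\cap L^\infty$ and $\omega_0^\theta/r\in L^{3,1}$, then \eqref{eq:euler} has a unique global solution with $\omega\in L^\infty_{loc}(\R;L^{3,1}\cap L^\infty)$. It is axisymmetric without swirl and satisfies \eqref{eq:transport}. This applies to our data, because the Lorentz space $L^{3,1}$ contains $L^1\cap L^\infty$.

The velocity is bounded and log-Lipschitz, locally uniformly in time. It generates a flow $X(t,\cdot)$ of volume-preserving homeomorphisms, and \eqref{eq:transport} says that
\begin{equation}\label{eq:lagr}
|\omega(t,X(t,a))|=\frac{|\omega_0(a)|}{r(a)}\,r(X(t,a))\qquad\text{for all $t$ and almost all }a\in\R^3 .
\end{equation}
The energy is finite and conserved:
\begin{equation}\label{eq:energy}
\nrm{u(t)}_{L^2}=\nrm{u_0}_{L^2}<\infty .
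\end{equation}
This is also standard, and we recall why. Since $u$ is bounded on bounded time intervals, \eqref{eq:lagr} keeps $\omega(t)$ bounded in $L^1\cap L^\infty$ on such intervals. By Sobolev's inequality and Plancherel's theorem, $u\in L^\infty_{loc}(\R;H^1\cap L^\infty)$. Hence $\partial_tu=-\mathbb P(u\cdot\nabla u)\in L^\infty_{loc}(\R;L^2)$, where $\mathbb P$ is the Leray projection, and pairing with $u$ gives \eqref{eq:energy}.

\section{Proof of the main result}

\subsection{The weighted velocity estimate}\label{sec:key}

\begin{proposition}\label{prop:key}
Let $u\in L^2(\R^3;\R^3)$ be continuous and divergence free, with $\omega=\nabla\times u\in L^\infty$. Suppose that $|u|$ is invariant under rotations about the $z$-axis. Then
\begin{equation}\label{eq:key}
r(x)^{1/4}|u(x)|\le\sqrt2\,\nrm{u}_{L^2}^{1/2}\nrm{\omega}_{L^\infty}^{1/2}\qquad\text{for all }x\in\R^3 .
\end{equation}
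\end{proposition}

\begin{proof}
Fix $x$ with $r=r(x)>0$. Let $\rho>0$ be arbitrary and write $B=B_\rho(x)$.

\medskip\noindent\textbf{The average over $B$.} We claim that
\begin{equation}\label{eq:mean}
\bigg|u(x)-\frac1{|B|}\int_Bu\bigg|\le\rho\,\nrm{\omega}_{L^\infty}.
\end{equation}
This claim does not involve the symmetry, and by mollification it suffices to prove it for smooth $u$. Let $m(s)$ be the mean of $u$ over $\partial B_s(x)$. Since $\Delta u=-\nabla\times\omega$, two applications of the divergence theorem give
\[
4\pi s^2\,m'(s)=\int_{\partial B_s(x)}\partial_nu=\int_{B_s(x)}\Delta u=-\int_{\partial B_s(x)}n\times\omega .
\]
Thus $|m'|\le\nrm{\omega}_{L^\infty}$, and so $|m(s)-u(x)|\le\rho\nrm{\omega}_{L^\infty}$ for $0<s<\rho$. Averaging in $s$ with weight $s^2$ proves \eqref{eq:mean}.

\medskip\noindent\textbf{The energy in $B$.} We have
\begin{equation}\label{eq:wedge}
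\int_B|u|^2\le\frac{\rho}{r}\,\nrm{u}_{L^2}^2 .
\end{equation}
This is obvious if $\rho\ge r$. If $\rho<r$, then $B$ lies in a wedge whose edge is the $z$-axis and whose opening angle is $\alpha=2\arcsin(\rho/r)\le\pi\rho/r$. By symmetry, this wedge carries the fraction $\alpha/(2\pi)$ of $\nrm{u}_{L^2}^2$.

\medskip\noindent\textbf{Conclusion.} By \eqref{eq:mean}, the Cauchy--Schwarz inequality, \eqref{eq:wedge} and $|B|\ge4\rho^3$,
\[
|u(x)|\le\rho\,\nrm{\omega}_{L^\infty}+\bigg(\frac1{|B|}\int_B|u|^2\bigg)^{1/2}\le\rho\,\nrm{\omega}_{L^\infty}+\frac{\nrm{u}_{L^2}}{2\rho\sqrt r}.
\]
Taking the infimum over $\rho>0$ gives \eqref{eq:key}.
\end{proof}

\subsection{Rate of vortex stretching}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\omega_0\ne0$. Fix $T>0$ and set
\[
M=\nrm{\omega_0^\theta/r}_{L^\infty},\qquad W=\sup_{|t|\le T}\nrm{\omega(t)}_{L^\infty}<\infty .
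\]
The function $r^{5/4}$ is $C^1$ on $\R^3$, and its gradient has length $\frac54r^{1/4}$. By \eqref{eq:key} and \eqref{eq:energy}, along every particle path and for $|t|\le T$,
\[
\Big|\frac{d}{dt}\,r(X(t,a))^{5/4}\Big|\le\frac{5\sqrt2}{4}\,\nrm{u_0}_{L^2}^{1/2}W^{1/2}\le2\,\nrm{u_0}_{L^2}^{1/2}W^{1/2}.
\]
Integrate in time and multiply by $(|\omega_0(a)|/r(a))^{5/4}$, which is at most $M^{5/4}$. By \eqref{eq:lagr},
\[
|\omega(t,X(t,a))|^{5/4}\le|\omega_0(a)|^{5/4}+2M^{5/4}\nrm{u_0}_{L^2}^{1/2}W^{1/2}\,T .
\]
Taking the essential supremum in $a$ and the supremum in $|t|\le T$, we get
\[
W^{5/4}\le\nrm{\omega_0}_{L^\infty}^{5/4}+2M^{5/4}\nrm{u_0}_{L^2}^{1/2}W^{1/2}\,T .
\]
Divide by $W^{1/2}$ and use $W\ge\nrm{\omega_0}_{L^\infty}$. This gives \eqref{eq:main} at $t=\pm T$.
\end{proof}

\subsection{Higher dimensions}\label{sec:high}

The same argument gives an a priori bound for axisymmetric flows without swirl in $\R^d$. Now $r=|(x_1,\dots,x_{d-1})|$, the scalar vorticity is $\omega=\partial_ru^z-\partial_zu^r$, and $\omega/r^{d-2}$ is transported.

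The matrix $\Omega_{ij}=\partial_ju_i-\partial_iu_j$ equals $\omega\,(e^z\otimes e^r-e^r\otimes e^z)$, and $\Delta u_i=\sum_j\partial_j\Omega_{ij}$. Hence $m'(s)$ is the spherical mean of $\Omega n$, and \eqref{eq:mean} is unchanged. In \eqref{eq:wedge} the wedge becomes the cone over a cap of $\mathbb S^{d-2}$, so the factor $\rho/r$ becomes $C_d(\rho/r)^{d-2}$. Optimizing in $\rho$ gives
\[
r^{(d-2)/4}|u|\le C_d\,\nrm{u}_{L^2}^{1/2}\nrm{\omega}_{L^\infty}^{1/2}.
\]

Consider a solution with bounded vorticity on $[0,T]$ which conserves its finite energy and transports $\omega/r^{d-2}\in L^\infty$ along its flow. Differentiating $r^{(d+2)/4}$ along particle paths, as in \S\ref{sec:rate}, we obtain
\[
\nrm{\omega(t)}_{L^\infty}^{\gamma}\le\nrm{\omega_0}_{L^\infty}^{\gamma}+C_d\,\nrm{\omega_0/r^{d-2}}_{L^\infty}^{\gamma}\nrm{u_0}_{L^2}^{1/2}\int_0^t\nrm{\omega(s)}_{L^\infty}^{1/2}\,ds,\qquad\gamma=\frac{d+2}{4(d-2)} .
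\]
Since $\gamma-\frac12=\frac{6-d}{4(d-2)}$, it follows that $\nrm{\omega(t)}_{L^\infty}\le A(1+t)^{4(d-2)/(6-d)}$ for $d=3,4,5$. For $d=6$, Gronwall's inequality gives $\nrm{\omega(t)}_{L^\infty}\le Ae^{At}$. In both cases $A$ depends only on $d$ and the initial data.

These are the rates of \cite{SWZ}; see also \cite{EL}. The exponent $4/(6-d)$ in \cite[Theorem 1.3]{LJ} is the one which the proof there gives for the support radius $R(t)$. It agrees with ours through the bound $|\omega|\le\nrm{\omega_0/r^{d-2}}_{L^\infty}R(t)^{d-2}$.

\end{document}
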